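\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\calC}{\mathcal{C}}

\title[Families of 4-manifolds and the Kirby--Siebenmann class]
{Non-smoothable families of 4-manifolds from the Kirby--Siebenmann class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno and Nakamura, extending work of Baraglia, used the $\Pin^{-}(2)$-monopole
equations for families to find non-smoothable bundles of $4$-manifolds over tori.
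We give a short proof of their theorem which uses no gauge theory for families.
We move an $E_{8}$ summand of the fiber along a $2$-sphere or a loop, and observe
that the resulting total space has non-zero Kirby--Siebenmann class.
The few cases left over are settled by classical results on $4$-manifolds with
$b_{+}\leq 2$.
The construction also shows that $\pi_{1}(\Diff(X))\to\pi_{1}(\Homeo(X))$ fails to
be surjective for every $X$ covered by the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Following Kato, Konno and Nakamura~\cite{KKN}, Baraglia~\cite{B} constructed
non-smoothable bundles over tori whose fiber is any indefinite simply-connected
closed smooth $4$-manifold with $|\sigma|>8$.
Konno and Nakamura~\cite{KN} then allowed certain non-simply-connected summands in
the fiber.
Both arguments study a finite-dimensional approximation of a family of monopole
maps in equivariant cohomology, the second with the $\Pin^{-}(2)$-monopole equations
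in place of the Seiberg--Witten equations (see \cite{Ko} for a survey).
The aim of this paper is to show that a different choice of bundle makes this
machinery unnecessary for the main theorem of \cite{KN}, which reads as follows:

\begin{theo}[{\cite[Theorem~1.1]{KN}}]
\label{thm: main}
Suppose that we are given
\begin{itemize}
\item a closed, oriented, simply-connected smooth $4$-manifold $M$ with indefinite
intersection form and $|\sigma(M)|>8$; and
\item closed oriented $3$-manifolds $Y_{1},\dots,Y_{p}$ and closed oriented surfaces
$\Sigma_{1},\dots,\Sigma_{q}$ of genus at least one, where $p,q\geq 0$.
\end{itemize}
Put $n=\min\{b_{+}(M),b_{-}(M)\}$.
Then every smooth $4$-manifold $X$ homeomorphic to
\[
M\#_{i=1}^{p}(S^{1}\times Y_{i})\#_{j=1}^{q}(S^{2}\times\Sigma_{j})
\]
is the fiber of a non-smoothable $\Homeo(X)$-bundle
\begin{itemize}
\item over $T^{n}$, if $M$ is non-spin;
\item over $T^{n-1}$, if $M$ is spin.
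\end{itemize}
\end{theo}

As in \cite{KN}, a $\Homeo(X)$-bundle is called \emph{non-smoothable} when its
structure group cannot be reduced to $\Diff(X)$.
All summands of connected sums are understood to be connected.

Almost all of Theorem~\ref{thm: main} is contained in the next statement, whose proof
involves no gauge theory at all.
We write $\ks(E)\in H^{4}(E;\Z_{2})$ for the Kirby--Siebenmann class of a topological
manifold $E$.

\begin{theo}
\label{thm: general}
Let $M$ be as in Theorem~\ref{thm: main}, let $N$ be any closed oriented smooth
$4$-manifold, and let $X$ be a smooth $4$-manifold homeomorphic to $M\# N$.
In each of the following cases there is a $\Homeo(X)$-bundle $X\to E\to B$ with
$\ks(E)\neq 0$:
\begin{enumerate}
\item $B=S^{2}$, or $B=T^{d}$ with $d\geq 2$;
\item $B=S^{1}$ and $H_{1}(N;\Z_{2})\neq 0$.
\end{enumerate}
These bundles are non-smoothable.
\end{theo}

The idea is simple.
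By Freedman's classification, $X$ is homeomorphic to $A\# P$, where $P$ is an
$E_{8}$-manifold.
Over a point $b\in B$ we attach $P$ at a point $\phi(b)\in A$ which moves with $b$.
A one-line cobordism then shows that the Kirby--Siebenmann class of the total space
detects the homology class swept out by $\phi$.

A bundle over $S^{2}$ is determined by a loop of homeomorphisms, and a bundle over
$S^{1}$ by a single homeomorphism. Thus we obtain:

\begin{cor}
\label{cor: homotopy groups}
For $X$ as in Theorem~\ref{thm: general}, the map
\[
\pi_{k}(\Diff(X))\to\pi_{k}(\Homeo(X))
\]
is not surjective for $k=1$.
If $H_{1}(N;\Z_{2})\neq 0$, it is not surjective for $k=0$ either.
\end{cor}

\begin{rem}
\label{rem: inputs}
Let us describe how gauge theory enters the present proof of Theorem~\ref{thm: main}.
\begin{enumerate}
\item For spin $M$, we quote Donaldson's Theorems~B and~C \cite{D} to know that
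$n\geq3$.
Some such input is unavoidable: bundles over a point are smoothable, so
Theorem~\ref{thm: main} itself rules out $n=1$.
\item After that, the only case not covered by Theorem~\ref{thm: general} is that
$M$ is non-spin, $n=1$ and $p=q=0$.
This case goes back to Friedman and Morgan~\cite{FM}.
We include the standard short argument from the Seiberg--Witten wall-crossing formula.
\end{enumerate}
Our bundles in Theorem~\ref{thm: general} differ from those of \cite{B,KN}, and we do
not reprove the general constraints on smooth families obtained in those papers.
\end{rem}

The second application in \cite{KN} concerns Enriques surfaces.
The same construction gives the following, which includes \cite[Theorem~1.4]{KN}:

\begin{theo}
\label{thm: Enriques}
Let $S$ be an Enriques surface, $N$ any closed oriented smooth $4$-manifold, and $X$
a smooth $4$-manifold homeomorphic to $S\# N$.
Then $X$ is the fiber of a non-smoothable $\Homeo(X)$-bundle over $T^{d}$ for each
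$d\geq 1$.
\end{theo}

The obstruction we use is well known.
Over the circle it is essentially the Casson--Sullivan invariant of the monodromy.
Galvin~\cite{G} realized that invariant on smooth oriented $4$-manifolds of the form
$X_{0}\#(S^{2}\times S^{2})$ and, by surgery theory, for several classes of finite
fundamental groups; his results are the closest to Theorem~\ref{thm: general}(2) and
Theorem~\ref{thm: Enriques}, and overlap with them.
Closest to Theorem~\ref{thm: general}(1) is the work of Orson, Powell and
Randal-Williams~\cite[Section~2]{OPR}.
Under a hypothesis on the fundamental group, they use surgery theory to realize
Kirby--Siebenmann obstructions in $H_{2}(X;\Z_{2})$ by loops of \emph{block}
homeomorphisms.
The failure of surjectivity on $\pi_{1}$ was first proved for $K3$ by Baraglia and
Konno~\cite{BK}, through gauge theory for families.
Lin and Xie~\cite{LX} showed by configuration space integrals that
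$\Diff(X)\to\Homeo(X)$ is never a weak homotopy equivalence for a compact orientable
smooth $4$-manifold.
The use of topological connected sum decompositions to build non-smoothable objects
is taken from Nakamura~\cite{N} and \cite{KKN,B,KN}, and moving a summand along a loop
imitates the slide homeomorphisms of $3$-manifold topology.
What we add is the observation that moving a summand with $\ks\neq0$ realizes the
obstruction directly, by an explicit fiber bundle.

In Section~\ref{sec: families} we recall the Kirby--Siebenmann class and construct the
bundles.
Section~\ref{sec: constraints} contains the two criteria for non-smoothability, and
Section~\ref{sec: proofs} deduces the theorems from them.

\section{Connected sums along a moving point}
\label{sec: families}

We begin with the facts about topological manifolds that will be used; see
\cite{KS,FQ,FNOP}.
The Kirby--Siebenmann class $\ks(Z)\in H^{4}(Z;\Z_{2})$ of a topological manifold $Z$
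is a characteristic class of its stable tangent microbundle, and it vanishes on vector
bundles. Hence:
\begin{itemize}
\item[(K1)] $\ks(Z)=0$ if $Z$ admits a smooth structure.
\item[(K2)] $\ks(Z)|_{\partial Z}=\ks(\partial Z)$.
\item[(K3)] $\ks(B\times Z)=\pr_{Z}^{*}\ks(Z)$ if $B$ is a smooth manifold with stably
trivial tangent bundle, for instance a sphere or a torus.
\end{itemize}
For a closed connected $4$-manifold we regard $\ks$ as an element of $\Z_{2}$.
The connected sum of oriented topological $4$-manifolds is well defined up to
homeomorphism, and $\ks$ is additive under it.

We use Freedman's classification \cite{F}, \cite[Section~10.1]{FQ} in the following
form.
Up to homeomorphism, an even unimodular form is the intersection form of exactly one
closed oriented simply-connected topological $4$-manifold, and this manifold has
$\ks=\sigma/8 \bmod 2$.
An odd unimodular form belongs to exactly two, which are distinguished by $\ks$.
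Every automorphism of the intersection form of such a manifold is induced by a
homeomorphism.
In particular the manifold with form $-E_{8}$ has $\ks=1$.

\begin{lem}
\label{lem: smoothable}
Let $X$ and $B$ be closed smooth manifolds.
A $\Homeo(X)$-bundle $X\to E\to B$ with $\ks(E)\neq0$ is non-smoothable.
\end{lem}

\begin{proof}
A continuous principal $\Diff(X)$-bundle over $B$ is isomorphic to one with smooth
transition functions \cite{MW}.
So a reduction to $\Diff(X)$ would give $E$ a smooth structure, contrary to (K1).
\end{proof}

We turn to the construction. Its data are:
\begin{itemize}
\item closed connected oriented topological $4$-manifolds $A$ and $P$;
\item an open subset $U\subset A$ equipped with a smooth structure;
\item a closed connected smooth manifold $B$, and a smooth map $\phi\colon B\to U$
such that $\phi^{*}TU$ is trivial.
\end{itemize}
Choose a Riemannian metric on $U$ and an oriented trivialization
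$\tau_{b}\colon\R^{4}\to T_{\phi(b)}U$ of $\phi^{*}TU$.
Since $B$ is compact, for small $\varepsilon>0$ the maps
\[
e_{b}\colon D^{4}\to U,\qquad e_{b}(v)=\exp_{\phi(b)}(\varepsilon\tau_{b}v)
\qquad(b\in B)
\]
form a smooth family of embeddings with $e_{b}(0)=\phi(b)$.
Fix an orientation-reversing embedding $j\colon D^{4}\to P$ as a round ball in a chart.
Let $E_{\phi}$ be the union of the three pieces
\[
\{(b,x)\in B\times A\mid x\notin e_{b}(\Int D^{4})\},\qquad
B\times[0,1]\times S^{3},\qquad
B\times(P\setminus j(\Int D^{4})),
\]
glued by $(b,0,v)\sim(b,e_{b}(v))$ and $(b,1,v)\sim(b,j(v))$ for $v\in S^{3}$.

\begin{lem}
\label{lem: bundle}
The projection $E_{\phi}\to B$ is a $\Homeo(A\# P)$-bundle.
\end{lem}

\begin{proof}
Each fiber is a connected sum $A\# P$.
Given $b_{0}\in B$, the isotopy extension theorem with parameters \cite{P} provides,
for $b$ near $b_{0}$, a continuous family of diffeomorphisms $h_{b}$ of $U$, supported
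in a fixed compact set, with $h_{b}\circ e_{b_{0}}=e_{b}$.
Extend $h_{b}$ to $A$ by the identity.
Using $h_{b}$ on the first piece and the identity on the other two, we obtain a local
trivialization near $b_{0}$.
\end{proof}

\section{Constraints from the Kirby--Siebenmann class and wall-crossing}
\label{sec: constraints}

We keep the notation of Section~\ref{sec: families}.
The following computation is the main point of the paper.

\begin{theo}
\label{thm: ks}
Let $B$ have dimension $k\geq1$ and stably trivial tangent bundle.
If $\ks(P)=1$ and $\phi_{*}[B]\neq0$ in $H_{k}(A;\Z_{2})$, then $\ks(E_{\phi})\neq0$.
\end{theo}

\begin{proof}
All coefficients are $\Z_{2}$.
Join $B\times A$ to $B\times P$ by a family of $1$-handles:
\[
W=\bigl([0,1]\times B\times(A\sqcup P)\bigr)\cup\bigl(B\times[0,1]\times D^{4}\bigr),
\]
where $(b,0,v)\sim(1,b,e_{b}(v))$ and $(b,1,v)\sim(1,b,j(v))$ for $v\in D^{4}$.
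This is a compact topological $(k+5)$-manifold with
\[
\partial W=(B\times A)\sqcup(B\times P)\sqcup E_{\phi}.
\]
Define $F\colon W\to A$ by
\begin{align*}
(t,b,x)&\mapsto x &&\text{on } [0,1]\times B\times A,\\
(t,b,y)&\mapsto \phi(b) &&\text{on } [0,1]\times B\times P,\\
(b,s,v)&\mapsto e_{b}((1-s)v) &&\text{on } B\times[0,1]\times D^{4}.
\end{align*}
The formulas agree on the attaching regions.
Choose $u\in H^{k}(A)$ with $\langle u,\phi_{*}[B]\rangle=1$, and put
\[
\alpha=\ks(W)\smile F^{*}u\in H^{k+4}(W).
\]
By (K2) and (K3), the restriction of $\alpha$ to $B\times A$ is pulled back from
$\ks(A)\smile u\in H^{k+4}(A)=0$, while its restriction to $B\times P$ is the cross
product $\phi^{*}u\times\ks(P)$.
Thus
\[
\langle\alpha,[B\times A]\rangle=0,\qquad \langle\alpha,[B\times P]\rangle=1.
\]
Since $\langle\alpha,[\partial W]\rangle=0$, it follows that
$\langle\alpha,[E_{\phi}]\rangle=1$.
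By (K2), $\alpha|_{E_{\phi}}$ is a multiple of $\ks(E_{\phi})$, which is therefore
non-zero.
\end{proof}

The second criterion is standard, and is needed only for the case in
Remark~\ref{rem: inputs}(2).
If $b_{+}(X)=1$, the set $\{a\in H^{2}(X;\R)\mid a^{2}>0\}$ has two components, which
are negatives of each other. We call them the \emph{half-cones}.

\begin{lem}
\label{lem: wall}
Let $X$ be a closed oriented simply-connected smooth $4$-manifold with $b_{+}(X)=1$,
and let $c\in H^{2}(X;\Z)$ be characteristic with $c^{2}=9-b_{-}(X)$.
If $g$ is an orientation-preserving diffeomorphism of $X$ with $g^{*}c=c$, then
$g^{*}$ preserves each half-cone.
\end{lem}

\begin{proof}
The class $c$ is the first Chern class of a unique spin$^{c}$ structure.
Its Seiberg--Witten moduli space has expected dimension
$(c^{2}-2\chi(X)-3\sigma(X))/4=0$.
We recall the wall-crossing formula for $b_{1}=0$, $b_{+}=1$ in this situation
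(\cite{KM}, \cite[Section~6.9]{Mo}).
A metric and a perturbation determine a self-dual harmonic form, which vanishes
exactly when there is a reducible solution.
If the form is non-zero, its class lies in a half-cone $\calC$.
The mod $2$ count of solutions for a generic such pair is a number
$\SW(c,\calC)\in\Z_{2}$ depending only on $c$ and $\calC$, and the formula says that
\[
\SW(c,\calC)\neq\SW(c,-\calC).
\]
Pulling back the equations by $g$ gives $\SW(c,g^{*}\calC)=\SW(c,\calC)$.
Hence $g^{*}\calC=\calC$.
\end{proof}

\section{Proof of Theorems~\ref{thm: main}, \ref{thm: general} and~\ref{thm: Enriques}}
\label{sec: proofs}

From now on $P$ denotes the simply-connected topological $4$-manifold with form
$-E_{8}$, and $\Hyp$ the intersection form of $S^{2}\times S^{2}$.

In Theorems~\ref{thm: main} and~\ref{thm: general} we may reverse all orientations,
so we assume that $\sigma(M)<-8$. Then $n=b_{+}(M)\geq1$.
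Indefinite unimodular forms are determined by rank, signature and parity
\cite[Chapter~II]{MH}, so the intersection form of $M$ is isomorphic to
\begin{equation}
\label{eq: form}
(-E_{8})\oplus n\Hyp\oplus R,\qquad
R=\begin{cases}
(|\sigma(M)|/8-1)(-E_{8}) & \text{if $M$ is spin,}\\
(|\sigma(M)|-8)\langle-1\rangle & \text{if $M$ is non-spin.}
\end{cases}
\end{equation}
In the non-spin case $R$ is non-zero, and hence odd.

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Let $M'$ be a closed simply-connected topological $4$-manifold with form
$(n-1)\Hyp\oplus R$.
If this form is odd, choose the one with $\ks(M')=1$.
Then $P\# M'\#(S^{2}\times S^{2})$ has the same form as $M$, and in the odd case it
also has $\ks=0=\ks(M)$.
By Freedman's classification it is homeomorphic to $M$.
So $X$ is homeomorphic to $A\# P$, where
\[
A=M'\#(S^{2}\times S^{2})\# N.
\]
Let $U\subset A$ be the complement in the smooth manifold $(S^{2}\times S^{2})\# N$ of
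the closed ball used for the sum with $M'$.

For (1), take a sphere $S^{2}\times\{y\}\subset U$.
It is non-zero in $H_{2}(A;\Z_{2})$, and the restriction of $TU$ to it is
$TS^{2}\oplus\R^{2}$, which is trivial.
For $B=S^{2}$ or $B=T^{2}$, let $\phi\colon B\to S^{2}\times\{y\}$ be a smooth map of
degree one.

For (2), let $\phi\colon S^{1}\to U$ be a smooth loop in the summand $N$ representing
a non-zero class of $H_{1}(N;\Z_{2})\subset H_{1}(A;\Z_{2})$.
The bundle $\phi^{*}TU$ is an oriented vector bundle over a circle, hence trivial.

In either case, Lemma~\ref{lem: bundle} and Theorem~\ref{thm: ks} give a
$\Homeo(X)$-bundle $E_{\phi}\to B$ with $\ks(E_{\phi})\neq0$.
For $B=T^{d}$ with $d>2$, take the product of the bundle over $T^{2}$ with $T^{d-2}$;
its Kirby--Siebenmann class is non-zero by (K3).
All these bundles are non-smoothable by Lemma~\ref{lem: smoothable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
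Put $N=\#_{i=1}^{p}(S^{1}\times Y_{i})\#_{j=1}^{q}(S^{2}\times\Sigma_{j})$, which is
$S^{4}$ if $p=q=0$.

Suppose first that $M$ is spin.
By Donaldson's Theorems~B and~C \cite{D}, a closed simply-connected smooth spin
$4$-manifold with $b_{+}=1$ or $b_{+}=2$ has intersection form $\Hyp$ or $2\Hyp$.
As $\sigma(M)\neq0$, we have $n-1\geq2$, and Theorem~\ref{thm: general}(1) applies.

Suppose next that $M$ is non-spin.
If $n\geq2$, Theorem~\ref{thm: general}(1) applies again.
If $n=1$ and $p+q>0$, then $H_{1}(N;\Z_{2})\neq0$ and Theorem~\ref{thm: general}(2)
applies.

It remains to treat $n=1$ and $p=q=0$.
Then $X$ is simply-connected, and by \eqref{eq: form} its intersection form is
\[
(-E_{8})\oplus\Hyp\oplus r\langle-1\rangle,\qquad r=b_{-}(X)-9.
\]
The sum $c$ of the standard basis vectors of $r\langle-1\rangle$ is characteristic,
and $c^{2}=9-b_{-}(X)$.
By Freedman's theorem there is a homeomorphism $f$ of $X$ which acts as $-1$ on $\Hyp$
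and as the identity on the other summands.
Then $f^{*}$ fixes $c$ and exchanges the half-cones.

If the mapping torus of $f$ had a reduction to $\Diff(X)$, then a conjugate $h^{-1}fh$,
with $h\in\Homeo(X)$, would be isotopic to a diffeomorphism $g$.
Since $\sigma(X)\neq0$, both $h$ and $g$ preserve the orientation.
So $g^{*}$ would fix the characteristic class $h^{*}c$, of square $9-b_{-}(X)$, and
exchange the half-cones.
This contradicts Lemma~\ref{lem: wall}.
Hence the mapping torus of $f$ is a non-smoothable bundle over $T^{1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Enriques}]
We use the same decomposition as \cite[Section~4]{KN}: the surface $S$ is homeomorphic
to $P\#(S^{2}\times S^{2})\# V$ for a topological rational homology $4$-sphere $V$ with
$\pi_{1}(V)\cong\Z_{2}$ (see \cite{O}).
Thus $X$ is homeomorphic to $A\# P$ with $H_{1}(A;\Z_{2})\neq0$.
The complement $U$ of a point in $A$ admits a smooth structure
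\cite[Section~8.2]{FQ}.
Let $\phi$ be a smooth loop in $U$ which is non-zero in $H_{1}(A;\Z_{2})$.
Then $\ks(E_{\phi})\neq0$ by Theorem~\ref{thm: ks}, and the bundle
$T^{d-1}\times E_{\phi}\to T^{d}$ is non-smoothable by (K3) and
Lemma~\ref{lem: smoothable}.
\end{proof}

\end{document}
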